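\documentclass[12pt]{article}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmi}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HC}{\mathcal{H}}
\newcommand{\KC}{\mathcal{K}}
\newcommand{\NC}{\mathcal{N}}
\newcommand{\OC}{\mathcal{O}}
\newcommand{\UC}{\mathcal{U}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Wt}{W_{(\tau)}}
\newcommand{\Pt}{\Phi_{(\tau)}}
\newcommand{\vb}{\mathbf{v}}
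\newcommand{\ra}{\triangleleft}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Inv}{\mathrm{Inv}}
\newcommand{\gen}{\mathrm{gen}}
\newcommand{\triv}{\mathrm{triv}}

\title{Irreducibility of principal series representations of Iwahori-Hecke algebras for Kac-Moody groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which principal series representations of the Iwahori-Hecke algebra of a Kac-Moody group over a local field are irreducible. Kato's two conditions are not sufficient, already in type $A_2^{(1)}$, and two further conditions are needed. Our criterion holds for all parameters and over every field of coefficients. We also describe the submodules and the endomorphisms of the principal series which satisfy Kato's condition on the coroots.
\end{abstract}

\section{Introduction}

\subsection{The reductive case}

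Consider a split reductive group over a non-Archimedean local field whose residue field has $q$ elements. Denote by $Y$ its cocharacter lattice, by $\Phi$ its root system and by $W$ its Weyl group. Its Iwahori-Hecke algebra contains $\C[Y]$, so every $\tau\in\Hom(Y,\C^\times)$ induces a module $I_\tau$. This module is the space of Iwahori-fixed vectors of an unramified principal series.

Let $W_\tau$ be the stabilizer of $\tau$, let $\Pt=\{\alpha\in\Phi\mid\tau(\alpha^\vee)=1\}$, and let $\Wt$ be the group generated by the reflections $r_\alpha$, $\alpha\in\Pt$. After Matsumoto \cite{Ma} had treated the case $W_\tau=\{1\}$, Kato \cite{Kato} proved that $I_\tau$ is irreducible exactly when
\begin{itemize}
\item[(K1)] $\tau(\alpha^\vee)\neq q$ for all $\alpha\in\Phi$,
\item[(K2)] $W_\tau=\Wt$.
\end{itemize}

\subsection{The Kac-Moody case}

The Iwahori-Hecke algebra $\HC^+$ of a split Kac-Moody group over a local field was constructed by Braverman, Kazhdan and Patnaik \cite{BKP} in affine type, and by Bardy-Panse, Gaussent and Rousseau \cite{BPGR} in general. It is contained in the Bernstein-Lusztig-Hecke algebra $\HC$. As vector spaces, $\HC=\HC_W\otimes\C[Y]$ and $\HC^+=\HC_W\otimes\C[Y^+]$, where $\HC_W=\bigoplus_w\C H_w$ is the Hecke algebra of $W$ and $Y^+$ is the intersection of $Y$ with the Tits cone. The modules $I_\tau$ and conditions (K1) and (K2) still make sense, $\Phi$ being the set of real roots.

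H\'ebert \cite{H1} introduced these modules. He proved that (K1) and (K2) are necessary for irreducibility, and that they are sufficient if $W_\tau=\{1\}$ or if the Kac-Moody matrix has size $2$. For matrices of size $2$ and $\tau$ satisfying (K1), he showed in \cite{H2} that the submodules of $I_\tau$ correspond to the right ideals of $\End(I_\tau)$, and that $\End(I_\tau)\simeq\C[R_\tau]$, where $R_\tau\simeq W_\tau/\Wt$. He conjectured that both facts hold for every matrix. The later preprint \cite[Introduction, Theorem 1 and Corollary 2]{H3} states Kato's criterion and the isomorphism $\End(I_\tau)\simeq\C[R_\tau]$ for all split Kac-Moody groups.

These two statements of \cite{H3} are false. In type $A_2^{(1)}$, the trivial character satisfies (K1) and (K2), but
\[
\big([H_0,H_1]+[H_1,H_2]+[H_2,H_0]\big)\otimes 1
\]
generates a nonzero proper submodule of $I_\tau$. This is checked by a short direct computation in Proposition~\ref{propExample}.

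To state the correct criterion, recall that $\Pt$ has a canonical set $\Sigma_\tau$ of simple roots, whose reflections form a Coxeter generating set of $\Wt$.

\begin{thmi}[see Theorem~\ref{thmMain}]\label{thmA}
The module $I_\tau$ is irreducible if and only if \textup{(K1)}, \textup{(K2)} and the following conditions hold:
\begin{itemize}
\item[\textup{(K3)}] $\Sigma_\tau$ is linearly independent,
\item[\textup{(K4)}] every irreducible component of $\Wt$ is finite or infinite dihedral.
\end{itemize}
\end{thmi}

Neither new condition can be omitted (Remark~\ref{rkExamples}). Kato's criterion holds for all $\tau$ if and only if every indecomposable block of the Kac-Moody matrix is of finite type or of size $2$ (Corollary~\ref{corKato}). Thus the theorem of \cite{H1} for matrices of size $2$ cannot be extended to any larger indecomposable matrix of infinite type.

The algebra $\HC^+$ has further principal series, induced from the characters of the monoid $Y^+$ which do not extend to $Y$. The next result completes the classification.

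\begin{thmi}[see Theorem~\ref{thmNonExt}]
A principal series representation of $\HC^+$ whose character does not extend to $Y$ is reducible.
\end{thmi}

Finally we prove the conjecture of \cite{H2} on submodules, and we correct the one on endomorphisms.

\begin{thmi}[see Theorems~\ref{thmEquivalence} and~\ref{thmEnd} and Corollary~\ref{corLength}]
Assume that $\tau$ satisfies \textup{(K1)}.
\begin{enumerate}
\item The submodules of $I_\tau$ are in bijection with the right ideals of $\End(I_\tau)$.
\item One has $\End(I_\tau)^{\mathrm{op}}\simeq U(\g_\tau)\rtimes R_\tau$ for some Lie algebra $\g_\tau$, which is zero if and only if \textup{(K3)} and \textup{(K4)} hold.
\item The module $I_\tau$ has finite length if and only if $\g_\tau=0$ and $R_\tau$ is finite.
\end{enumerate}
\end{thmi}

We do not compute $\g_\tau$, and we do not describe the submodules of $I_\tau$ when (K1) fails.

\paragraph{Method and related work}
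We attach to each $w\in\Wt$ a polynomial function $d_w$ on $Y$, obtained by applying Demazure operators to the constant function. Under (K1) and (K2), irreducibility is equivalent to the linear independence of the $d_w$. As the degree of $d_w$ is at most the length of $w$, independence forces $\Wt$ to have polynomial growth. This is the source of (K4).

The localization in Section~\ref{secWeights} is in the spirit of Lusztig \cite{Lu}, and it uses the twisted group algebra of Kostant and Kumar \cite{KK}. Over $\C$, for parameters of modulus greater than $1$, the generalized weight spaces were described in \cite[\S5]{H1} and \cite{H2}, following Reeder \cite{Re}. We give a short proof which needs no assumption on the field or the parameters.

The failure of Kato's criterion reflects a known fact: the cohomology of a Kac-Moody flag variety is in general not generated in degree $2$. Patimo \cite{Pa} studies a related phenomenon for Soergel modules. Section~\ref{secSub} adapts two results of Kac and Peterson (see \cite{Kac85} and \cite{Ki}): this cohomology is free over the image of the characteristic homomorphism, and the corresponding quotient is a Hopf algebra.

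\paragraph{Framework}
In the body of the paper the field $F$ of coefficients and the nonzero parameters are arbitrary, so almost-split groups are covered. The conditions must then be stated as in Theorem~\ref{thmMain}. In characteristic $p$, condition (K4) becomes arithmetic: the roots of each infinite dihedral component must be dense in $\mathbb{P}^1(\Q_p)$.

\paragraph{Organization of the paper}
Section~\ref{secAlg} contains the definitions and the counterexample. Section~\ref{secWeights} reduces irreducibility to the independence of the $d_w$, which is decided in Section~\ref{secDem}. The criterion is proved in Section~\ref{secIrr}. Section~\ref{secSub} treats submodules and endomorphisms.

\section{Iwahori-Hecke algebras and principal series}\label{secAlg}

In this section we fix the notation, give the counterexample, and embed $\HC$ in a twisted group algebra.

\subsection{Root generating systems}

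We use the conventions of \cite[\S2]{H1}. Let $X$ and $Y$ be dual lattices and $S$ a finite set. Let $(\alpha_s)_{s\in S}$ and $(\alpha_s^\vee)_{s\in S}$ be free families in $X$ and $Y$ such that $(\alpha_t(\alpha_s^\vee))$ is a Kac-Moody matrix. We identify $s$ with the reflection $\lambda\mapsto\lambda-\alpha_s(\lambda)\alpha_s^\vee$. These reflections generate the Coxeter group $W$, whose length function is $\ell$.

Let $\Phi=\Phi_+\sqcup\Phi_-$ be the set of real roots. A root $\alpha$ has a coroot $\alpha^\vee$ and a reflection $r_\alpha$, and $\alpha(Y)$ is $\Z$ or $2\Z$. Set $\Inv(w)=\Phi_+\cap w^{-1}\Phi_-$. If $w=s_1\cdots s_k$ is reduced, then
\begin{equation}\label{eqInv}
\Inv(w)=\{\alpha_{s_k},\ s_k\alpha_{s_{k-1}},\ \dots,\ s_k\cdots s_2\alpha_{s_1}\}.
\end{equation}
Let $Y^+$ be the set of elements of $Y$ lying in the Tits cone. It is a $W$-stable monoid which generates $Y$.

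\subsection{The algebras $\HC$ and $\HC^+$}

Let $F$ be a field and let $\sigma_s,\sigma'_s\in F^\times$ for $s\in S$. We require that $\sigma_s=\sigma_s'$ if $\alpha_s(Y)=\Z$, and that $\sigma_s=\sigma_s'=\sigma_t=\sigma_t'$ if $st$ has order $3$. The parameters then extend to $W$-invariant functions $\sigma_\alpha,\sigma'_\alpha$ on $\Phi$. For a split group, all of them equal $\sqrt q$.

Let $F[Y]=\bigoplus_\lambda FZ^\lambda$ and let $F(Y)$ be its field of fractions. Set
\[
z_\alpha(x)=\frac{(1-\sigma_\alpha\sigma'_\alpha x)(1+\sigma_\alpha\sigma_\alpha'^{-1}x)}{1-x^2}\in F(x),\qquad \zeta_\alpha=z_\alpha(Z^{-\alpha^\vee})\in F(Y)^\times .
\]
If $\sigma_\alpha=\sigma'_\alpha$, then $z_\alpha(x)=(1-\sigma_\alpha^2x)/(1-x)$. One has
\begin{equation}\label{eqZeta}
w(\zeta_\alpha)=\zeta_{w\alpha},\qquad \zeta_\alpha+\zeta_{-\alpha}=1+\sigma_\alpha^2 .
\end{equation}
Write $\zeta_s=\zeta_{\alpha_s}$ and $\Omega_s(\theta)=\zeta_s\,(s(\theta)-\theta)$. Summing a geometric series shows that $\Omega_s(Z^\lambda)$ is a linear combination of the $Z^\mu$ with $\mu\in Y\cap[\lambda,s\lambda]$.

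Let $\HC_W=\bigoplus_wFH_w$ be the Hecke algebra of $W$, normalized by $(H_s-\sigma_s)(H_s+\sigma_s^{-1})=0$. Let $\triv$ be its character $H_s\mapsto\sigma_s$. Set $B_s=\sigma_sH_s-\sigma_s^2$, so that $B_s^2=-(1+\sigma_s^2)B_s$.

The \textbf{Bernstein-Lusztig-Hecke algebra} $\HC$ (\cite[Theorem 6.2]{BPGR}) has the basis $(H_wZ^\lambda)_{w\in W,\lambda\in Y}$, contains $\HC_W$ and $F[Y]$ as subalgebras, and satisfies
\begin{equation}\label{eqBL}
\theta B_s=B_s\,s(\theta)+\Omega_s(\theta)\qquad(\theta\in F[Y],\ s\in S).
\end{equation}
The \textbf{Iwahori-Hecke algebra} is the subalgebra $\HC^+=\bigoplus_wH_wF[Y^+]$.

\subsection{Principal series representations}

Let $T=\Hom(Y,F^\times)$. For $\tau\in T$, let $I_\tau$ be the $\HC$-module induced from the character $\tau$ of $F[Y]$, and let $\vb_\tau=1\otimes1$. Then $(H_w\vb_\tau)_{w\in W}$ is a basis of $I_\tau$. Define $\varepsilon:I_\tau\to F$ by $\varepsilon(h\vb_\tau)=\triv(h)$ for $h\in\HC_W$.

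For an $\HC$-module $V$, we denote by $V(\tau)$ and $V(\tau,\gen)$ the weight space and the generalized weight space of $F[Y]$ attached to $\tau$. Evaluation at $\vb_\tau$ identifies $\Hom_\HC(I_\tau,V)$ with $V(\tau)$.

By \eqref{eqBL}, $\theta H_w-H_w\,w^{-1}(\theta)$ lies in $\sum_{\ell(v)<\ell(w)}H_vF[Y]$. Hence the span $I_\tau^{\le n}$ of the $H_w\vb_\tau$ with $\ell(w)\le n$ is a finite dimensional $F[Y]$-module, whose composition factors are the $w\tau$ with $\ell(w)\le n$. In particular, $I_\tau=\bigoplus_{\chi\in W\tau}I_\tau(\chi,\gen)$, every nonzero $F[Y]$-submodule contains a weight vector, and
\begin{equation}\label{eqDim}
\dim I_\tau^{\le n}(\tau,\gen)=|\{w\in W_\tau\mid\ell(w)\le n\}|.
\end{equation}

A \textbf{character of $Y^+$} is a multiplicative map $\tau:Y^+\to F$ with $\tau(0)=1$. It induces an $\HC^+$-module $I_\tau^+$, again with basis $(H_w\vb_\tau)$. It extends to an element of $T$ if and only if it vanishes nowhere, and $I^+_\tau$ is then the restriction of $I_\tau$. In that case the two modules have the same submodules (\cite[\S2.4]{H1}), because each $Z^\lambda$ acts bijectively on every finite dimensional $F[Y^+]$-submodule.

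\subsection{A counterexample to Kato's criterion}

\begin{proposition}\label{propExample}
Assume that the Kac-Moody matrix is of type $A_2^{(1)}$, index $S$ by $\Z/3\Z$, and let $\tau$ be the trivial character. Then
\[
y=\sum_{i\in\Z/3\Z}(H_iH_{i+1}-H_{i+1}H_i)\,\vb_\tau
\]
lies in $I_\tau(\tau)$ and generates a nonzero proper submodule.
\end{proposition}

\begin{proof}
All the parameters are equal to some $\sigma$. Set $\kappa=\sigma-\sigma^{-1}$. Fix $\lambda\in Y$ and set $a_i=\alpha_i(\lambda)$. Relation \eqref{eqBL} reads
\[
Z^\lambda H_i=H_iZ^{s_i\lambda}+\kappa\sum_{0\le k<a_i}Z^{\lambda-k\alpha_i^\vee},
\]
where $\sum_{0\le k<a}$ means $-\sum_{a\le k<0}$ if $a<0$. For $j\ne i$ one has $\alpha_j(\lambda-k\alpha_i^\vee)=a_j+k$. Applying the relation twice gives
\[
(Z^\lambda-1)H_iH_j\vb_\tau=\Big(\kappa(a_i+a_j)H_i+\kappa a_iH_j+\kappa^2\big(a_ia_j+\tbinom{a_i}{2}\big)\Big)\vb_\tau .
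\]
Hence $(Z^\lambda-1)(H_iH_j-H_jH_i)\vb_\tau=u_i-u_j$, where $u_i=\big(\kappa a_iH_i+\kappa^2\binom{a_i}2\big)\vb_\tau$. Summing over $j=i+1$, we get $(Z^\lambda-1)y=0$. Therefore $\HC y=\HC_Wy$, and this is contained in $\ker\varepsilon$. Finally $y\neq0$, since the six elements $s_is_j$, $i\ne j$, are distinct.
\end{proof}

\subsection{The twisted group algebra}

Let $\KC=\bigoplus_{w\in W}wF(Y)$, with the product determined by $\theta w=w\cdot w^{-1}(\theta)$. It acts on $F(Y)$ on the right by $\theta\ra(w\phi)=w^{-1}(\theta)\phi$.

\begin{lemma}\label{lemEmbed}
There is an embedding $\HC\to\KC$ which is the identity on $F[Y]$ and sends $B_s$ to $(s-1)\zeta_s$. Under this embedding,
\begin{equation}\label{eqLead}
H_w\in F^\times w\prod_{\gamma\in\Inv(w)}\zeta_\gamma+\sum_{\ell(v)<\ell(w)}vF(Y).
\end{equation}
\end{lemma}

\begin{proof}
The right $\HC$-module $\triv\otimes_{\HC_W}\HC$ is identified with $F[Y]$. By \eqref{eqBL}, $B_s$ acts on it by $\Omega_s$, that is, as $(s-1)\zeta_s$ does. By the linear independence of the characters $\lambda\mapsto Z^{w\lambda}$, an element of $\KC$ is determined by its action on $F[Y]$. This gives the morphism. Formula \eqref{eqLead} follows from \eqref{eqInv}, and it implies injectivity.
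\end{proof}

For $\tau\in T$, let $\OC_\tau\subset F(Y)$ be the local ring of $F[Y]$ at $\tau$ and $\m_\tau$ its maximal ideal. Set
\[
L_\tau=\HC\OC_\tau=\bigoplus_wH_w\OC_\tau\subset\KC .
\]
Then $I_\tau=L_\tau/L_\tau\m_\tau$. We write $x\vb_\tau$ for the class of $x\in L_\tau$. Since $1\ra h=\triv(h)$ for $h\in\HC_W$, we have $\varepsilon(x\vb_\tau)=\tau(1\ra x)$.

\section{Intertwining operators and generalized weight spaces}\label{secWeights}

In this section we prove that (K1) is necessary, we describe $I_\tau(\tau,\gen)$, and we reduce irreducibility to a question of linear independence.

\subsection{A necessary condition for irreducibility}

For $\tau\in T$ and $\alpha\in\Phi$, let $n_\alpha(\tau)$ be the order of the pole of $z_\alpha$ at $\tau(-\alpha^\vee)$; it is negative if $z_\alpha$ vanishes there. Then $n_{w\alpha}(w\tau)=n_\alpha(\tau)$. Set
\[
\UC=\{\tau\in T\mid n_\alpha(\tau)\geq0\text{ for all }\alpha\in\Phi\},\qquad\Pt=\{\alpha\in\Phi\mid n_\alpha(\tau)>0\}.
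\]
If all the parameters equal $\sqrt q$ and $q\neq1$ in $F$, then $\tau\in\UC$ is condition (K1), and $\Pt$ is the set defined in the introduction.

By \eqref{eqZeta}, $\Pt=-\Pt$. If $\alpha\in\Pt$, then either $\tau(\alpha^\vee)=1$, or $\tau(\alpha^\vee)=-1$ and $\sigma_\alpha\neq\sigma'_\alpha$. In the second case $\alpha(Y)=2\Z$. In both cases $r_\alpha\tau=\tau$.

\begin{lemma}\label{lemInter}
Let $\Lambda$ be $Y$ or $Y^+$ and let $\tau$ be a character of $\Lambda$. Write $I_\tau$ for the corresponding principal series of $\HC$ or $\HC^+$, and assume that it is irreducible.
\begin{enumerate}
\item Let $s\in S$ and $c\in F$ satisfy $\tau(\Omega_s\theta)=c\,\tau(s(\theta)-\theta)$ for all $\theta\in F[\Lambda]$. Then $c\ne0$ and $I_{s\tau}\simeq I_\tau$.
\item One has $I_{w\tau}\simeq I_\tau$ for all $w\in W$.
\item If $\Lambda=Y$, then $\tau\in\UC$.
\end{enumerate}
\end{lemma}

\begin{proof}
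(1) Set $c'=1+\sigma_s^2-c$. By \eqref{eqZeta}, the pair $(s\tau,c')$ satisfies the same identity as $(\tau,c)$. By \eqref{eqBL}, $(B_s+c)\vb_\tau$ has weight $s\tau$ and $(B_s+c')\vb_{s\tau}$ has weight $\tau$. These vectors define nonzero morphisms $\phi:I_{s\tau}\to I_\tau$ and $\psi:I_\tau\to I_{s\tau}$. As $(B_s+c)(B_s+c')=cc'$, we have $\psi\phi=cc'\,\mathrm{Id}$. The map $\phi$ is surjective, so $\psi\phi\neq0$. Thus $cc'\neq0$ and $\phi$ is bijective.

(2) Suppose that $s\tau\ne\tau$, and choose $\theta_0$ with $\tau(s(\theta_0)-\theta_0)\ne0$. One has $\Omega_s(\theta)(s(\theta_0)-\theta_0)=\Omega_s(\theta_0)(s(\theta)-\theta)$, so a constant $c$ as in (1) exists. We conclude by induction on $\ell(w)$.

(3) Let $\chi\in W\tau$ and $s\in S$. By (2), $I_\chi$ is irreducible. If $n_{\alpha_s}(\chi)\leq0$, then (1) applies with $c=\chi(\zeta_s)$, so $n_{\alpha_s}(\chi)=0$.
\end{proof}

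\subsection{$\tau$-simple roots}

Let $\tau\in T$ and $\Wt=\langle r_\alpha\mid\alpha\in\Pt\rangle\subset W_\tau$. The set $\Pt$ is stable under $W_\tau$. Define
\[
\Sigma_\tau=\{\beta\in\Pt\cap\Phi_+\mid\Inv(r_\beta)\cap\Pt=\{\beta\}\},\qquad R_\tau=\{w\in W_\tau\mid\Inv(w)\cap\Pt=\emptyset\}.
\]
We use the following standard facts on reflection subgroups and root subsystems (\cite{De}, \cite{Dy}, \cite{MP}; see also \cite[\S5.4]{H1} and \cite[\S5]{H2}).
\begin{itemize}
\item[(R1)] The $r_\beta$, $\beta\in\Sigma_\tau$, form a Coxeter generating set of $\Wt$. The matrix $(\beta'(\beta^\vee))_{\beta,\beta'\in\Sigma_\tau}$ is a possibly infinite Kac-Moody matrix with Weyl group $\Wt$. We write $\ell_\tau$ and $<_\tau$ for the length and the Bruhat order of $\Wt$.
\item[(R2)] If $w=r_{\beta_1}\cdots r_{\beta_k}$ is reduced in $\Wt$, then $\Inv(w)\cap\Pt$ consists of the $k$ distinct roots $r_{\beta_k}\cdots r_{\beta_{j+1}}\beta_j$, $1\le j\le k$.
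\item[(R3)] The set $R_\tau$ is a subgroup which permutes $\Sigma_\tau$, and $W_\tau=R_\tau\ltimes\Wt$.
\end{itemize}
The order $<_\tau$ is generated by the relations $v<_\tau vr_\gamma$, where $\gamma\in\Pt$ and both $\gamma$ and $v\gamma$ are positive. For $\rho\in R_\tau$, the root $\rho v\gamma$ is then positive as well. Hence:
\begin{itemize}
\item[(R4)] If $v<_\tau w$ and $\rho\in R_\tau$, then $\ell(\rho v)<\ell(\rho w)$.
\end{itemize}

For $\beta\in\Pt$ set $\bar\beta=\beta/n_\beta(\tau)$ and $\bar\beta^\vee=n_\beta(\tau)\beta^\vee$. One has $n_\beta(\tau)=1$, except possibly when $F$ has characteristic $2$ and $\sigma_\beta\ne\sigma_\beta'$. In that case $n_\beta(\tau)\le2$ and $\beta(Y)=2\Z$. So $\bar\beta\in X$ in all cases, and $(\bar\beta'(\bar\beta^\vee))$ is again a Kac-Moody matrix with Weyl group $\Wt$.

Set $e^\lambda=\tau(\lambda)^{-1}Z^\lambda$. Then $w(e^\lambda)=e^{w\lambda}$ for $w\in W_\tau$. As $(1-x)^2=1-x^2$ in characteristic $2$, we get, for $\tau\in\UC$,
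\begin{equation}\label{eqUnits}
\zeta_\gamma\in\OC_\tau^\times\ \text{ if }\gamma\notin\Pt,\qquad\zeta_\gamma\in(1-e^{-\bar\gamma^\vee})^{-1}\OC_\tau^\times\ \text{ if }\gamma\in\Pt .
\end{equation}

\subsection{Description of $I_\tau(\tau,\gen)$}

Until the end of this section, $\tau\in\UC$. We write $\OC$, $\m$, $\vb$ for $\OC_\tau$, $\m_\tau$, $\vb_\tau$. For $\beta\in\Sigma_\tau$, define the \textbf{Demazure element}
\[
\partial_\beta=(1-r_\beta)(1-e^{-\bar\beta^\vee})^{-1}\in\KC .
\]
For $\theta\in F(Y)$ it satisfies
\begin{equation}\label{eqLeibniz}
\theta\ra\partial_\beta=\frac{\theta-r_\beta(\theta)}{1-e^{-\bar\beta^\vee}},\qquad\theta\,\partial_\beta=\partial_\beta\,r_\beta(\theta)+(\theta\ra\partial_\beta).
\end{equation}

\begin{lemma}\label{lemStable}
\begin{enumerate}
\item One has $I_{w\tau}\simeq I_\tau$ for all $w\in W$.
\item One has $L_\tau\rho=L_\tau$ for $\rho\in R_\tau$, and $L_\tau\partial_\beta\subset L_\tau$ for $\beta\in\Sigma_\tau$.
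\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi\in W\tau$ and $s\in S$.

Suppose that $n_{\alpha_s}(\chi)=0$. Then $s=1+B_s\zeta_s^{-1}\in L_\chi$, so $L_{s\chi}s=\HC_W\,s\,\OC_\chi\subset L_\chi$. We also have $n_{\alpha_s}(s\chi)=0$, because $\chi\in\UC$ and $\Phi_{(\chi)}=-\Phi_{(\chi)}$. By symmetry, $L_{s\chi}s=L_\chi$. Since $\m_{s\chi}s=s\m_\chi$, right multiplication by $s$ induces an isomorphism $I_{s\chi}\simeq I_\chi$.

Suppose that $n_{\alpha_s}(\chi)>0$. Then $s\chi=\chi$. For $f,g\in F[Y]$ with $\chi(g)\neq0$, one has $\Omega_s(f/g)=\Omega_s(f\,s(g))/(g\,s(g))\in\OC_\chi$. Relation \eqref{eqBL} holds in $\KC$ for all $\theta\in F(Y)$, so $L_\chi B_s\subset L_\chi$.

These two cases give (1). By \eqref{eqInv} and induction, the first case also gives
\[
L_{w\tau}\,w=L_\tau\quad\text{whenever }\Inv(w)\cap\Pt=\emptyset .
\]
This applies in particular to $w\in R_\tau$.

Let $\beta\in\Sigma_\tau$. Write $r_\beta=w^{-1}sw$ with $s\in S$ and $\ell(r_\beta)=2\ell(w)+1$ (\cite[Chapter 1, Exercise 10]{BB}). By \eqref{eqInv}, $\beta=w^{-1}\alpha_s$ and $\Inv(w)\subset\Inv(r_\beta)\setminus\{\beta\}$. Thus $\Inv(w)\cap\Pt=\emptyset$, and
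\[
L_\tau(r_\beta-1)\zeta_\beta=L_\tau w^{-1}B_sw=L_{w\tau}B_sw\subset L_{w\tau}w=L_\tau .
\]
We conclude with \eqref{eqUnits}.
\end{proof}

Fix a reduced expression for each element of each irreducible component of $\Wt$. By concatenation we get a reduced expression $w=r_{\beta_1}\cdots r_{\beta_k}$ of each $w\in\Wt$. Set $\partial_w=\partial_{\beta_1}\cdots\partial_{\beta_k}$, and $\partial_{\rho w}=\rho\,\partial_w$ for $\rho\in R_\tau$. By (R2),
\begin{equation}\label{eqLeadD}
\partial_{\rho w}\in(-1)^k\rho w\prod_{\gamma\in\Inv(w)\cap\Pt}(1-e^{-\bar\gamma^\vee})^{-1}+\sum_{v<_\tau w}\rho v\,F(Y).
\end{equation}

\begin{proposition}\label{propGen}
The space $\NC=L_\tau\cap\bigoplus_{u\in W_\tau}uF(Y)$ is a ring, equal to $\bigoplus_{u\in W_\tau}\partial_u\OC$, and $L_\tau\NC=L_\tau$. The family $(\partial_u\vb)_{u\in W_\tau}$ is a basis of $I_\tau(\tau,\gen)$, so that $I_\tau(\tau,\gen)=\NC/\NC\m$.
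\end{proposition}

\begin{proof}
By Lemma~\ref{lemStable}, $L_\tau\partial_u\subset L_\tau$, and in particular $\partial_u\in\NC$. For $u=\rho w$ one has $\Inv(u)\cap\Pt=\Inv(w)\cap\Pt$. Comparing \eqref{eqLead} and \eqref{eqLeadD}, with the help of \eqref{eqUnits} and (R4), we get
\[
\partial_u\in H_u\OC^\times+\sum_{\ell(v)<\ell(u)}H_v\OC .
\]
Let $x=\sum_vH_v\theta_v\in\NC$. By \eqref{eqLead}, the elements $v$ of maximal length with $\theta_v\ne0$ lie in $W_\tau$. Subtracting multiples of the corresponding $\partial_v$ lowers this length. Hence $\NC=\bigoplus\partial_u\OC$. It follows that $L_\tau\NC=L_\tau$, and then that $\NC$ is a ring.

The vectors $\partial_u\vb$ are linearly independent, and $\partial_u\vb\in I_\tau^{\le\ell(u)}$. For $\theta\in\OC$, the element $\theta\partial_u-\partial_u\,u^{-1}(\theta)$ of $\NC$ only involves group elements shorter than $u$. So $\m^{\ell(u)+1}\partial_u\vb=0$, and we conclude with \eqref{eqDim}.
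\end{proof}

We denote by $M$ the span of the $\partial_w\vb$ with $w\in\Wt$. Then $I_\tau(\tau,\gen)=\bigoplus_{\rho\in R_\tau}\rho M$, and each summand is stable under $\OC$.

\subsection{Reduction to a question of linear independence}

For $\theta\in\OC$ and $x\in\NC$ one has $\theta\ra x=1\ra(\theta x)\in\OC$. Moreover
\begin{equation}\label{eqEps}
\varepsilon(\theta xy)=\varepsilon\big((\theta\ra x)\,y\big)\qquad(y\in I_\tau(\tau,\gen)).
\end{equation}
For $u\in W_\tau$, define $d_u:Y\to F$ by
\[
d_u(\lambda)=\varepsilon(e^\lambda\partial_u\vb)=\tau(e^\lambda\ra\partial_u).
\]

\begin{proposition}\label{propReduction}
\begin{enumerate}
\item One has $M\cap I_\tau(\tau)=F\vb$ if and only if $(d_w)_{w\in\Wt}$ is linearly independent.
\item The module $I_\tau$ is irreducible if and only if $R_\tau=\{1\}$ and $(d_w)_{w\in\Wt}$ is linearly independent.
\end{enumerate}
\end{proposition}

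\begin{proof}
The algebra $\HC$ acts on the dual space $F[Y]^*$ by $(hf)(\theta)=f(\theta\ra h)$. Define $\pi:I_\tau\to F[Y]^*$ by $\pi(y)(\theta)=\varepsilon(\theta y)$, that is, $\pi(x\vb)(\theta)=\tau(\theta\ra x)$ for $x\in L_\tau$. This is a morphism of $\HC$-modules, and $\pi(y)=\varepsilon(y)\tau$ for $y\in I_\tau(\tau)$. The independence of $(d_w)_{w\in\Wt}$ means that $\pi$ is injective on $M$.

(1) If $\pi$ is injective on $M$, then $M\cap I_\tau(\tau)$ embeds in the line $F\tau$. Otherwise the $F[Y]$-module $M\cap\ker\pi$ contains a weight vector, which is not proportional to $\vb$.

(2) If $I_\tau$ is irreducible, then the nonzero morphism $\pi$ is injective. As $\pi(\rho\vb)=\pi(\vb)$ for $\rho\in R_\tau$, both conditions hold.

Conversely, these conditions and (1) give $I_\tau(\tau)=F\vb$. By Lemma~\ref{lemStable}, each space $I_\tau(w\tau)=\Hom(I_{w\tau},I_\tau)$ is then a line spanned by an isomorphism. So every weight vector generates $I_\tau$, and $I_\tau$ is irreducible.
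\end{proof}

\section{Linear independence of the Demazure functions}\label{secDem}

In this section we study the functions $d_w$ attached to an indecomposable Kac-Moody matrix $(c_{ij})_{1\le i,j\le n}$, with Weyl group $W'=\langle r_1,\dots,r_n\rangle$.

\subsection{Demazure functions}

Let $P=\Z^n$ and let $\beta_1,\dots,\beta_n$ be the coordinate forms. Define $\beta_i^\vee\in P$ by $\beta_j(\beta_i^\vee)=c_{ij}$. The group $W'$ acts by $r_i\lambda=\lambda-\beta_i(\lambda)\beta_i^\vee$, and the \textbf{roots} are the forms $w\beta_i$.

We identify functions $P\to F$ with linear forms on $F[P]=\bigoplus_\lambda Fe^\lambda$. The ring $F[P]$ acts on functions by $(e^\mu f)(\lambda)=f(\lambda+\mu)$. Let $\mathfrak n$ be its augmentation ideal. A function is \textbf{polynomial of degree at most $k$} if it is killed by $\mathfrak n^{k+1}$. In characteristic $0$ this is the usual notion. In characteristic $p$, the polynomial functions are those which factor through some $P/p^mP$, because $(e^\lambda-1)^{p^m}=e^{p^m\lambda}-1$.

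Set $D_i(\theta)=(\theta-r_i(\theta))/(1-e^{-\beta_i^\vee})$ and $\partial_if=f\circ D_i$. With the summation convention of Proposition~\ref{propExample},
\begin{equation}\label{eqDem}
(\partial_if)(\lambda)=\sum_{0\le j<\beta_i(\lambda)}f(\lambda-j\beta_i^\vee).
\end{equation}
As operators on functions,
\begin{equation}\label{eqComm}
\theta\,\partial_i=\partial_i\,r_i(\theta)+D_i(\theta)\qquad(\theta\in F[P]).
\end{equation}
Fix a reduced expression $w=r_{i_1}\cdots r_{i_k}$ of each $w\in W'$ and set $d_w=\partial_{i_1}\cdots\partial_{i_k}1$. As $D_i(\mathfrak n^{j+1})\subset\mathfrak n^j$, the function $d_w$ is polynomial of degree at most $k$.

\begin{definition}\label{defDense}
Let $p$ be a prime. Assume that $n=2$ and that $W'$ is infinite. The matrix is \textbf{$p$-dense} if, for all $\lambda\in P$ and $m\ge1$, some root $\gamma$ satisfies $\gamma(\lambda)\equiv0\pmod{p^m}$. Equivalently, the points $[x:y]$ such that $x\beta_1+y\beta_2$ is a root are dense in $\mathbb P^1(\Q_p)$.
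\end{definition}

\begin{theorem}\label{thmDem}
The family $(d_w)_{w\in W'}$ is linearly independent over $F$ exactly in the following cases:
\begin{enumerate}
\item $W'$ is finite;
\item $W'$ is infinite, $n=2$ and $F$ has characteristic $0$;
\item $W'$ is infinite, $n=2$, $F$ has characteristic $p>0$ and the matrix is $p$-dense.
\end{enumerate}
\end{theorem}

This follows from Lemmas~\ref{lemFinite}, \ref{lemBig}, \ref{lemRankTwo} and~\ref{lemAlternating} below.

\subsection{The finite case}

\begin{lemma}\label{lemFinite}
If $W'$ is finite, then $(d_w)$ is linearly independent.
\end{lemma}

\begin{proof}
Here $P$ is the weight lattice of the root system formed by the coroots. In his proof that $\Z[P]$ is free over $\Z[P]^{W'}$, Steinberg \cite[\S2]{St} constructs weights $(\lambda_v)_{v\in W'}$ such that, up to a unit of $\Z[P]$,
\[
\det(e^{u\lambda_v})_{u,v\in W'}=\prod_{\gamma>0}(1-e^{-\gamma^\vee})^{|W'|/2}.
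\]
Work over $\Z$ and set $D_w=D_{i_k}\circ\cdots\circ D_{i_1}$. As in \eqref{eqLeadD}, $D_w$ is a combination of the $u^{-1}$ with $u\le w$, and the coefficient of $w^{-1}$ is $\pm\prod_{\gamma\in\Inv(w)}(1-e^{-\gamma^\vee})^{-1}$. Each positive root lies in $\Inv(w)$ for exactly half of the elements $w$. Hence $\det(D_w(e^{\lambda_v}))$ is a unit of $\Z[P]$. Applying the augmentation gives $\det(d_w(\lambda_v))=\pm1$.
\end{proof}

\subsection{Infinite groups of rank at least $3$}

\begin{lemma}\label{lemBig}
If $W'$ is infinite and $n\ge3$, then $(d_w)$ is linearly dependent.
\end{lemma}

\begin{proof}
Suppose that $(d_w)$ is independent, and let $b(k)$ be the number of elements of $W'$ of length at most $k$. Then
\[
b(k)\le\dim F[P]/\mathfrak n^{k+1}=\tbinom{n+k}{n}.
\]
An irreducible Coxeter group of finite rank which is neither finite nor affine contains a non-abelian free group \cite{dlH}, and so has exponential growth. Thus $W'$ is an affine Coxeter group.

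Since $n\ge3$, its graph has no edge labelled $\infty$, and it is a tree or a cycle of simple edges. So the matrix is symmetrizable, and its symmetrization is positive semidefinite of corank $1$. Consequently $Q=\sum_i\Z\beta_i^\vee\subset P$ has rank $n-1$ and carries an invariant positive definite form. The group $W'$ therefore acts on $Q$ through a finite group.

Let $\mathfrak a$ be the ideal of $F[P]$ generated by $F[Q]^{W'}\cap\mathfrak n$. By \eqref{eqComm}, invariant elements commute with the $\partial_i$, so $\mathfrak a$ kills every $d_w$. Choose $\omega\in P$ such that $Q\oplus\Z\omega$ has finite index in $P$. As $F[Q]$ is finite over $F[Q]^{W'}$, the ring $F[P]/\mathfrak a$ is finite over $F[e^{\pm\omega}]$. Hence
\[
b(k)\le\dim F[P]/\big(\mathfrak a,(e^\omega-1)^{k+1}\big)=O(k).
\]
This is impossible, because $W'$ contains $\Z^2$.
\end{proof}

\subsection{The infinite dihedral case}

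Assume now that $n=2$ and that $W'$ is infinite. Call a function $f$ \textbf{$i$-alternating} if $f\circ r_i=-f$ and $f$ vanishes on $\ker\beta_i$. Call it \textbf{alternating} if this holds for both values of $i$.

Every function $\partial_if$ is $i$-alternating, since $D_i\circ r_i=-D_i$ and $D_i(e^\lambda)=0$ when $\beta_i(\lambda)=0$. If $f$ is $i$-alternating, then $\partial_if=f$. Indeed, for $\beta_i(\lambda)>0$, the terms of indices $j$ and $\beta_i(\lambda)-j$ in \eqref{eqDem} cancel for $0<j<\beta_i(\lambda)$, and the middle term, if there is one, is zero.

\begin{lemma}\label{lemRankTwo}
The family $(d_w)$ is linearly independent if and only if every alternating polynomial function is zero.
\end{lemma}

\begin{proof}
Let $f\ne0$ be alternating and polynomial. The space $F[P]f$ is finite dimensional. It contains a nonzero function killed by $\mathfrak n$, hence the constant $1$. By \eqref{eqComm} and $\partial_if=f$, it is stable under both $\partial_i$. So it contains all the $d_w$, which are therefore dependent.

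Conversely, assume that no such $f$ exists. Set $a_0=b_0=1$, $a_k=\partial_1b_{k-1}$ and $b_k=\partial_2a_{k-1}$. The $d_w$ are the function $1$ and the $a_k$, $b_k$ with $k\ge1$. Let $V_k$ be the span of the $a_j$ and $b_j$ with $j\le k$. Then $\partial_1V_{k-1}$ is spanned by $a_1,\dots,a_k$, and similarly for $\partial_2$. By \eqref{eqComm} and induction, $\mathfrak nV_k\subset V_{k-1}$.

Suppose that there is a nontrivial relation
\[
c+\sum_{j=1}^kx_ja_j+\sum_{j=1}^ky_jb_j=0,
\]
and take $k$ minimal. Evaluation at $0$ gives $c=0$. The function $\sum x_ja_j=-\sum y_jb_j$ is then alternating, hence zero. By symmetry we may assume $x_k\ne0$. So $a_k\in V_{k-1}$, and $k\geq2$ because $a_1=\beta_1\neq0$.

Choose $\omega\in P$ with $\beta_1(\omega)=1$ and set $\theta=e^\omega-1$, so that $D_1(\theta)=e^\omega$. Then $\theta a_k\in V_{k-2}$, whereas \eqref{eqComm} gives
\[
\theta a_k=\partial_1\big(r_1(\theta)b_{k-1}\big)+e^\omega b_{k-1}\in b_{k-1}+Fa_{k-1}+V_{k-2}.
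\]
This contradicts the minimality of $k$.
\end{proof}

\begin{lemma}\label{lemAlternating}
In characteristic $0$, every alternating polynomial function is zero. In characteristic $p$, this holds if and only if the matrix is $p$-dense.
\end{lemma}

\begin{proof}
An alternating function $f$ vanishes on $\ker\gamma$ for every root $\gamma$. In characteristic $0$, a polynomial which vanishes on infinitely many lines of $\Z^2$ is zero.

In characteristic $p$, assume that the matrix is $p$-dense and that $f$ factors through $P/p^mP$. Each root is surjective onto $\Z$, so $\gamma(\lambda)\equiv0\pmod{p^m}$ implies $\lambda\in\ker\gamma+p^mP$. Hence $f=0$.

Assume now that $\lambda$ and $m$ are such that $p^m$ divides no $\gamma(\lambda)$. Since $\gamma(\gamma^\vee)=2$, we have $\gamma^\vee\notin p^2P$. Therefore $\lambda-r_\gamma\lambda=\gamma(\lambda)\gamma^\vee\notin p^{m+1}P$. The elements of odd length of $W'$ are the reflections, so none of them fixes $\lambda$ modulo $p^{m+1}P$. We may thus define $f$ to be $(-1)^{\ell(w)}$ on $w\lambda+p^{m+1}P$, for $w\in W'$, and $0$ elsewhere. This function is nonzero and polynomial, and $f\circ r_i=-f$. It vanishes on $\ker\beta_i$ because $p^m$ does not divide $\beta_i(w\lambda)$.
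\end{proof}

\begin{remark}\label{rkDense}
Set $a=-c_{12}$ and $b=-c_{21}$. If $ab=4$, the roots take only finitely many values on $\beta_1^\vee$, all nonzero. The matrix is then never $p$-dense.

Let $p$ be an odd prime not dividing $ab(ab-4)$, and let $g=r_1r_2$. \emph{The matrix is $p$-dense if and only if $X^2-(ab-2)X+1$ is irreducible modulo $p$ and $g$ has order $p(p+1)$ modulo $p^2$.}

Indeed, the invariant form $bx^2-abxy+ay^2$ takes the value $a$ or $b$ on each root. If the polynomial splits modulo $p$, the form has an isotropic line modulo $p$, which no root meets. Otherwise $\Z_p\beta_1\oplus\Z_p\beta_2$ is free on $\beta_1$ over the unramified quadratic ring $\Z_p[g]$, and the reflection in $u\beta_1$ is $(u/\bar u)r_1$. The map $u\mapsto u/\bar u$ identifies $\mathbb P^1(\Q_p)$ with the group of elements of norm $1$, and it maps the roots onto $\langle g\rangle$. This group is isomorphic to $\Z/(p+1)\Z\times\Z_p$, whence the claim.

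For example, the matrix with $(a,b)=(1,5)$ is $3$-dense: $g^2=3g-1$ and $g^4\equiv1-6g\pmod9$, so $g$ has order $12$ modulo $9$.
\end{remark}

\section{Irreducibility of the principal series}\label{secIrr}

In this section we prove the criterion, first for the characters of $Y$ and then for the remaining characters of $Y^+$.

\subsection{The irreducibility criterion}

\begin{theorem}\label{thmMain}
Let $F$ be any field and let $\tau\in T$. Then $I_\tau$ is irreducible if and only if the following conditions hold:
\begin{itemize}
\item[\textup{(K1)}] $\tau\in\UC$;
\item[\textup{(K2)}] $W_\tau=\Wt$;
\item[\textup{(K3)}] the family $(\bar\beta)_{\beta\in\Sigma_\tau}$ is linearly independent in $\Hom(Y,F)$;
\item[\textup{(K4)}] every infinite irreducible component of $\Wt$ has rank $2$ and, if $F$ has characteristic $p>0$, its matrix $(\bar\beta'(\bar\beta^\vee))$ is $p$-dense.
\end{itemize}
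\end{theorem}

By Lemma~\ref{lemInter}, Proposition~\ref{propReduction} and (R3), it suffices to prove the following lemma.

\begin{lemma}\label{lemK34}
Let $\tau\in\UC$. Then $(d_w)_{w\in\Wt}$ is linearly independent if and only if \textup{(K3)} and \textup{(K4)} hold.
\end{lemma}

\begin{proof}
By \eqref{eqLeibniz}, $d_w$ is obtained from the constant $1$ by applying the operators \eqref{eqDem}, written on $Y$ with the pairs $(\bar\beta,\bar\beta^\vee)$. In particular $d_{r_\beta}=\bar\beta$, so (K3) is necessary.

Assume (K3). Then $\Sigma_\tau$ is finite. Let $P=\Z^{\Sigma_\tau}$ and let $\iota:Y\to P$ be the map $\lambda\mapsto(\bar\beta(\lambda))_\beta$. Pullback by $\iota$ commutes with the operators \eqref{eqDem}. So $d_w=d_w^P\circ\iota$, where $d_w^P$ is the function on $P$ attached as in Section~\ref{secDem} to the matrix $(\bar\beta'(\bar\beta^\vee))$.

By (K3), $Y\otimes F$ maps onto $P\otimes F=\mathfrak n/\mathfrak n^2$. Hence the morphism $e^\lambda\mapsto e^{\iota(\lambda)}$ from $F[Y]$ to $F[P]/\mathfrak n^{k+1}$ is surjective for all $k$. Pullback by $\iota$ is therefore injective on polynomial functions, and $(d_w)$ is independent if and only if $(d^P_w)$ is.

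Write $\Wt=\prod_iW_i$ and $P=\bigoplus_iP_i$ according to the irreducible components. The operators of $W_i$ only act on the variable in $P_i$. Thus $d_w^P=\bigotimes_id_{w_i}^{P_i}$ for $w=(w_i)$. A tensor product of nonempty families is independent if and only if each factor is. We conclude with Theorem~\ref{thmDem}.
\end{proof}

\begin{corollary}\label{corKato}
Let $F=\C$ and let all the parameters equal $\sqrt q$, with $q>1$. The following are equivalent:
\begin{enumerate}
\item $I_\tau$ is irreducible for every $\tau$ satisfying \textup{(K1)} and \textup{(K2)};
\item $I_\tau$ is irreducible for the trivial character $\tau$;
\item every indecomposable block of the Kac-Moody matrix is of finite type or of size $2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The trivial character satisfies (K1) and (K2), and $\Sigma_\tau$ is then the set of simple roots. So (1) implies (2), and (2) implies (3) by Theorem~\ref{thmMain}.

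Assume (3). Conditions (K3) and (K4) can be checked block by block. In a block of finite type, the elements of $\Sigma_\tau$ form a base of a finite root system. A block of size $2$ contains at most two elements of $\Sigma_\tau$. Indeed, three of them would satisfy a relation $\beta=x\beta'+y\beta''$ with $x,y>0$, and (R1) would give $\beta(\beta^\vee)\le0$. Two distinct positive roots are independent, so (K3) and (K4) hold for every $\tau$.
\end{proof}

\begin{remark}\label{rkExamples}
Keep the assumptions of the corollary. In Proposition~\ref{propExample}, only (K4) fails.

Here is a case where only (K3) fails. Take type $A_3^{(1)}$, with $Y=\bigoplus_i\Z\alpha_i^\vee\oplus\Z d$ and $\alpha_i(d)=\delta_{i,0}$. Let $x\in\C$ be transcendental over $\Q(q)$, and define $\tau$ by
\[
\tau(\alpha_1^\vee)=\tau(\alpha_3^\vee)=\tau(d)=1,\qquad\tau(\alpha_2^\vee)=\tau(\alpha_0^\vee)^{-1}=x.
\]
On the real coroots, $\tau$ takes the values $1$ and $x^{\pm1}$, so (K1) holds. With $\delta=\sum_i\alpha_i$, one has $\Sigma_\tau=\{\alpha_1,\delta-\alpha_1,\alpha_3,\delta-\alpha_3\}$. This set is dependent, and $\Wt$ is a product of two infinite dihedral groups.

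To check (K2), write an element of $W_\tau$ as $t_\mu u$, with $t_\mu$ a translation and $u\in\langle s_1,s_2,s_3\rangle$. Evaluation on the coroots gives $u\in\langle s_1,s_3\rangle$. Evaluation on $d$ then gives $\tau(\mu)=1$, that is, $\mu\in\Z\alpha_1^\vee+\Z\alpha_3^\vee$. So $t_\mu u\in\Wt$.
\end{remark}

\subsection{Non-extendable characters}

\begin{theorem}\label{thmNonExt}
Let $\tau$ be a character of $Y^+$ which does not extend to $Y$. Then $I^+_\tau$ is reducible.
\end{theorem}

\begin{proof}
Let $\Gamma=\{\lambda\in Y^+\mid\tau(\lambda)\ne0\}$ and choose $\lambda_0\in Y^+\setminus\Gamma$. Choose $\mu_1,\dots,\mu_k\in\Gamma$ spanning the same real vector space as $\Gamma$, and set $\mu=\sum\mu_i\in\Gamma$. If $\mu$ were interior to the Tits cone, then $m\mu-\lambda_0\in Y^+$ for large $m$. This would give $\tau(\mu)^m=\tau(\lambda_0)\tau(m\mu-\lambda_0)=0$, which is false.

By \cite[Proposition 3.12]{Kac}, the stabilizer of $\mu$ is therefore an infinite parabolic subgroup, so infinitely many positive roots vanish on $\mu$. By the same proposition, only finitely many positive roots are negative on a given $\mu_i$. Hence some root vanishes on all the $\mu_i$, and thus on $\Gamma$.

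Suppose that $I_\tau^+$ is irreducible. By Lemma~\ref{lemInter}~(2), we may replace $\tau$ by a conjugate and assume that a simple root $\alpha_s$ vanishes on $\Gamma$. We claim that $\tau(\Omega_sZ^\lambda)=0$ for all $\lambda\in Y^+$.

This is clear if $\alpha_s(\lambda)=0$. Otherwise $\lambda\notin\Gamma$, and the only point of $[\lambda,s\lambda]$ which could lie in $\Gamma$ is the midpoint $\nu$. But if $\nu\in Y$, then $\tau(\nu)^2=\tau(\lambda)\tau(s\lambda)=0$. This proves the claim. So Lemma~\ref{lemInter}~(1) applies with $c=0$, a contradiction.
\end{proof}

\section{Submodules and endomorphisms of $I_\tau$}\label{secSub}

In this section $\tau\in\UC$. We show that the submodules of $I_\tau$ are governed by its endomorphism algebra, and we then describe this algebra.

For an $\HC$-module $V$, $y\in V(\tau)$ and $x\in I_\tau$, we write $xy$ for the image of $x$ under the morphism $I_\tau\to V$ which sends $\vb$ to $y$. This makes $E=I_\tau(\tau)$ an algebra isomorphic to $\End(I_\tau)^{\mathrm{op}}$. It also makes $I_\tau$ an $(\HC,E)$-bimodule and $V(\tau)$ a left $E$-module.

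\subsection{Generalized invariants}

Let $\NC_k$ be the sum of the $\partial_w\OC$ for $w\in\Wt$ with $\ell_\tau(w)\le k$, and let $M_k=\NC_k\vb\subset M$. By \eqref{eqLeadD} and Proposition~\ref{propGen},
\[
\NC_k=\NC\cap\bigoplus_{w\in\Wt,\ \ell_\tau(w)\le k}wF(Y).
\]
Hence $\rho\NC_k\rho^{-1}=\NC_k$ for $\rho\in R_\tau$, and
\begin{equation}\label{eqFilt}
\m M_k\subset M_{k-1},\qquad M_{k+1}=M_k+\sum_{\beta\in\Sigma_\tau}\partial_\beta M_k,\qquad r_\beta M_k\subset M_k .
\end{equation}
The last inclusion follows from the first two, since $r_\beta=1-\partial_\beta(1-e^{-\bar\beta^\vee})$.

Define ideals of $\OC$ by $J_{-1}=\OC$ and $J_k=\{\theta\in\OC\mid\varepsilon(\theta M_k)=0\}$. By \eqref{eqEps} and \eqref{eqFilt},
\[
\m J_{k-1}\subset J_k\subset J_{k-1},\qquad J_k\ra\partial_\beta\subset J_{k-1},\qquad r_\beta(J_k)=J_k .
\]
In particular $J_k$ has finite codimension. It is also stable under $R_\tau$, which fixes $\tau$ and normalizes $\NC_k$.

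\begin{lemma}\label{lemJ}
For $\theta\in J_{k-1}$ and $x\in M_k$, one has $\theta x=\varepsilon(\theta x)\vb$. Moreover, every element of $I_\tau(\tau,\gen)$ is killed by some $J_k$.
\end{lemma}

\begin{proof}
It suffices to prove that $\theta x\in F\vb$. This is clear for $k=0$. Let $k\geq1$. By induction, $J_{k-2}M_{k-1}\subset F\vb$, and hence $J_{k-1}M_{k-1}=0$. For $x\in M_{k-1}$, relation \eqref{eqLeibniz} gives
\[
\theta\partial_\beta x=\partial_\beta\,r_\beta(\theta)x+(\theta\ra\partial_\beta)x\in F\vb .
\]
By \eqref{eqFilt}, this proves the first assertion. Thus $J_k$ kills $M_k$. As $J_k$ is stable under $R_\tau$, it also kills each $\rho M_k$.
\end{proof}

\subsection{An equivalence of categories}

Let $\mathcal C_\tau$ be the category of subquotients of direct sums of copies of $I_\tau$.

\begin{proposition}\label{propFree}
There is a subspace $C\subset I_\tau$ such that, for every $V\in\mathcal C_\tau$, the map $C\otimes_FV(\tau)\to V$, $x\otimes y\mapsto xy$, is bijective.
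\end{proposition}

\begin{proof}
The pairing $(\theta,x)\mapsto\varepsilon(\theta x)$ between the finite dimensional space $J_{k-1}/J_k$ and $M_k$ has trivial left kernel. Choose a subspace $C_k\subset M_k$ on which it is perfect.

Let $V_k$ be the subspace of the $\OC$-module $V(\tau,\gen)$ killed by $J_k$. By Lemma~\ref{lemJ}, the $V_k$ exhaust $V(\tau,\gen)$. Since $\m J_{k-1}\subset J_k$, the map $z\mapsto(\theta\mapsto\theta z)$ induces an injection
\[
V_k/V_{k-1}\hookrightarrow\Hom_F\big(J_{k-1}/J_k,\,V(\tau)\big).
\]
Let $x\in C_k$ and $y\in V(\tau)$. By Lemma~\ref{lemJ}, $xy\in V_k$ and $\theta(xy)=\varepsilon(\theta x)y$ for $\theta\in J_{k-1}$. So the composite of $C_k\otimes V(\tau)\to V_k/V_{k-1}$ with this injection is bijective, and therefore both maps are bijective. It follows that $\bigoplus_kC_k\otimes V(\tau)\to V(\tau,\gen)$ is bijective.

Now $V=\bigoplus_{\chi\in W\tau}V(\chi,\gen)$. For each $\chi$, apply the above with $\chi$ in place of $\tau$, and transport the resulting subspace by an isomorphism $I_\chi\simeq I_\tau$ (Lemma~\ref{lemStable}). The sum $C$ of these subspaces has the required property.
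\end{proof}

\begin{theorem}\label{thmEquivalence}
Let $\tau\in\UC$. Then $I_\tau$ is a free right $E$-module, and $V\mapsto V(\tau)$ is an equivalence from $\mathcal C_\tau$ to the category of left $E$-modules. In particular:
\begin{enumerate}
\item the submodules of $I_\tau$ correspond bijectively to the left ideals of $E$, that is, to the right ideals of $\End(I_\tau)$;
\item the irreducible $\HC$-modules admitting the weight $\tau$ correspond bijectively, up to isomorphism, to the simple $E$-modules.
\end{enumerate}
\end{theorem}

\begin{proof}
Proposition~\ref{propFree} for $V=I_\tau$ gives $I_\tau\simeq C\otimes_FE$. For $V\in\mathcal C_\tau$, it then shows that the evaluation map $I_\tau\otimes_EV(\tau)=C\otimes_FV(\tau)\to V$ is an isomorphism.

Let $N$ be a left $E$-module and let $V=I_\tau\otimes_EN=C\otimes_FN$. Then $V\in\mathcal C_\tau$. The natural map $N\to V(\tau)$ becomes bijective after tensoring with $C$, so it is bijective. Thus $I_\tau\otimes_E-$ is a quasi-inverse functor. For (2), note that an irreducible module with weight $\tau$ is a quotient of $I_\tau$.
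\end{proof}

\subsection{Structure of the endomorphism algebra}

\begin{theorem}\label{thmEnd}
Let $\tau\in\UC$ and $E^0=E\cap M$. Then $E^0$ is a connected cocommutative bialgebra and $E=E^0\rtimes R_\tau$. One has $E^0=F$ if and only if \textup{(K3)} and \textup{(K4)} hold. If $F$ has characteristic $0$, then $E^0=U(\g_\tau)$, where $\g_\tau$ is the Lie algebra of primitive elements of $E^0$.
\end{theorem}

\begin{proof}
Let $x'\in\NC$ be such that $x'\vb\in E$. Then $\m x'\subset\NC\m$, so right multiplication by $x'$ on $L_\tau$ induces an endomorphism of $I_\tau$, which sends $\vb$ to $x'\vb$. Hence
\[
(x\vb)(x'\vb)=xx'\vb\qquad(x\in L_\tau).
\]
It follows that $E^0$ is a subalgebra, and that the $\rho\vb$ form a group isomorphic to $R_\tau$ which normalizes it. As the summands $\rho M$ are $\OC$-stable, $E=\bigoplus_\rho\rho E^0$. So $E=E^0\rtimes R_\tau$. The criterion for $E^0=F$ is given by Proposition~\ref{propReduction}~(1) and Lemma~\ref{lemK34}.

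Regard $\KC$ as a right $F(Y)$-vector space. It is a cocommutative coalgebra for $\Delta(w)=w\otimes w$, with counit $x\mapsto1\ra x$. Left multiplications are $F(Y)$-linear. Checking on group elements, we find for $x\in\KC$ and $\theta\in F(Y)$ that
\begin{align}
\Delta(\theta x)&=(\theta\otimes1)\Delta(x)=(1\otimes\theta)\Delta(x),\label{eqCo1}\\
\Delta(\partial_\beta x)&=(\partial_\beta\otimes1+r_\beta\otimes\partial_\beta)\Delta(x).\label{eqCo2}
\end{align}
By \eqref{eqCo2}, $\Delta$ maps $\NC^0=\bigcup_k\NC_k$ into $\NC^0\otimes_\OC\NC^0$. Reducing modulo $\m$, we get a cocommutative coproduct on $M$ with counit $\varepsilon$, which satisfies \eqref{eqCo1} for $\theta\in\OC$ and \eqref{eqCo2}. By \eqref{eqFilt} and \eqref{eqCo2}, $\Delta(M_k)\subset\sum_iM_i\otimes M_{k-i}$. As $M_0=F\vb$, the coalgebra $M$ is connected.

By \eqref{eqCo1}, $\Delta(E^0)\subset(E^0\otimes M)\cap(M\otimes E^0)=E^0\otimes E^0$. So $E^0$ is a connected subcoalgebra. Fix $y\in E^0$. The identity $\Delta(xy)=\Delta(x)\Delta(y)$ holds for $x=\vb$. By \eqref{eqCo2}, it passes from $x$ to $\partial_\beta x$, because the right action of $E^0$ commutes with the left action of $\NC^0$. So it holds for all $x\in M$. By \eqref{eqEps}, we also have $\varepsilon(xy)=\varepsilon(x)\varepsilon(y)$. Thus $E^0$ is a bialgebra.

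In characteristic $0$, a connected cocommutative bialgebra is the enveloping algebra of its primitive elements (Cartier, Milnor and Moore; see \cite[Theorem 13.0.1]{Sw}).
\end{proof}

\begin{corollary}\label{corLength}
Assume that $F$ has characteristic $0$ and let $\tau\in\UC$. The following are equivalent:
\begin{enumerate}
\item $I_\tau$ has finite length;
\item $I_\tau$ is semisimple;
\item $R_\tau$ is finite and \textup{(K3)} and \textup{(K4)} hold.
\end{enumerate}
In this case $\End(I_\tau)\simeq F[R_\tau]$.
\end{corollary}

\begin{proof}
Under (3), $E=F[R_\tau]$ is semisimple, and so is $I_\tau$ by Theorem~\ref{thmEquivalence}. As $I_\tau$ is cyclic, (2) implies (1).

Assume (1), so that $E$ is left Artinian. If $x\in\g_\tau$ is nonzero, then $x$ is a non-invertible element of the domain $U(\g_\tau)$. The left ideals $Ex^k=\bigoplus_\rho\rho E^0x^k$ would then decrease strictly. Hence $\g_\tau=0$ and $E=F[R_\tau]$. A group algebra is Artinian only if the group is finite \cite{Co}, which gives (3).
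\end{proof}

\end{document}
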